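\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}\Large\textbf{A short proof of an improved upper bound for the grid Ramsey problem}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The grid Ramsey number $G(r)$ is the least $N$ for which every $r$-edge-colouring of $K_N \times K_N$ contains a rectangle whose opposite sides have equal colours. Mili\'cevi\'c proved that $G(r) \leq \big(1 - \frac{1}{128}r^{-2}(1-o(1))\big) r^{\binom{r+1}{2}}$. We give a short proof of this theorem, in which one averaging of non-negative quantities replaces his iteration. The proof gives the stronger bound $G(r) \leq \frac{8+o(1)}{r}\, r^{\binom{r+1}{2}}$, and a small modification saves a factor exponential in $r$.
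\end{abstract}

\section{Introduction}

The Cartesian product $K_N \times K_N$ has vertices $(x,a) \in [N]^2$, two of which are adjacent when they share the column $x$ or the row $a$. Two rows and two columns determine a rectangle. Given an edge-colouring, we call a rectangle \emph{alternating} if its two horizontal edges have the same colour and its two vertical edges have the same colour. The grid Ramsey problem asks for the least $N$, denoted by $G(r)$, such that no $r$-edge-colouring of $K_N \times K_N$ avoids alternating rectangles.

The finiteness of $G(r)$ is the first non-trivial case of the cube lemma, with which Shelah~\cite{Shelah} obtained primitive recursive bounds for the Hales--Jewett theorem. Graham, Rothschild and Spencer~\cite{GRS} asked if $G(r)$ grows polynomially. Conlon, Fox, Lee and Sudakov~\cite{CFLS} showed that it does not, by proving $G(r) \geq 2^{\Omega((\log r)^{5/2}/\sqrt{\log\log r})}$.

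In the other direction, Shelah's bound is $G(r) \leq r^{\binom{r+1}{2}} + 1$. To see it, fix $r+1$ columns. Any two rows are joined by $r+1$ vertical edges in these columns, and two of those edges share a colour. In the absence of alternating rectangles, distinct rows therefore induce distinct colourings of the $K_{r+1}$ on these columns, so there are at most $r^{\binom{r+1}{2}}$ rows.

Gy\'arf\'as~\cite{Gyarfas} lowered this bound by $r^{\binom{r-1}{2}+1}$, and Corsten~\cite{Corsten} lowered it by $\big(\frac14 - o(1)\big) r^{\binom{r}{2}+1}$. The strongest earlier result that we know of is the theorem of Mili\'cevi\'c~\cite{Milicevic},
\begin{equation}\label{oldBound}
G(r) \leq \Big(1 - \frac{1}{128}r^{-2}(1 - o(1))\Big) r^{\binom{r+1}{2}}.
\end{equation}
We give a short, self-contained proof of~\eqref{oldBound}, in the following stronger form.

\begin{theorem}\label{mainThm}
As $r \to \infty$,
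\[G(r) \leq \frac{8 + o(1)}{r}\, r^{\binom{r+1}{2}}.\]
In particular, $G(r) \leq \big(1 - \frac{1}{128}r^{-2}\big) r^{\binom{r+1}{2}}$ for all sufficiently large $r$.
\end{theorem}

In a remark after the proof, we show that the same argument gives $G(r) \leq 2^{-r/32}\, r^{\binom{r+1}{2}}$ for large $r$.

We take two ideas from earlier work on the problem. The first, from~\cite[Lemma 3.1]{CFLS}, is that the edges on which two rows agree form an $r$-partite graph. The second, due to Mili\'cevi\'c, is to exploit the surplus of 4-cycles, of relative order $r^{-3}$, that such a graph has over a random graph. In~\cite{Milicevic}, this surplus is established for graphs with nearly equal vertex classes. It leads to a dichotomy between two density increments, one for rows and one for columns, which is then iterated about $r/8$ times.

Our proof needs no control of densities or class sizes, no dichotomy and no iteration. The new step is to write Shelah's argument as an identity with non-negative terms, to which all the 4-cycles of $K_{r+1}$ contribute at once. The tools for this are standard. Counting 4-cycles with a balanced function belongs to the theory of quasirandom graphs (see~\cite{CGW}), and clique counts are expanded in terms of such a function in the work of Thomason~\cite{Thomason} and Conlon~\cite{Conlon} on Ramsey numbers. The non-negativity comes from the computation behind Delsarte's inequalities for codes~\cite{Delsarte}.

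\section{Proof of Theorem~\ref{mainThm}}

\subsection{Overview of the argument}

We give each graph on the set of columns a weight, which measures how strongly the colours of its edges are correlated in a random row. Each weight is a sum of squares, and Shelah's argument shows that the weights of the graphs on any $r+1$ columns add up to exactly $r^{\binom{r+1}{2}}/N$. Among these graphs there are about $r^4/8$ cycles of length 4, and the average weight of a 4-cycle is at least about $r^{-3}$. Hence $r^{\binom{r+1}{2}}/N$ is at least about $r/8$.

\subsection{Proof}

Let $r \geq 3$, and fix a colouring of the edges of $K_N \times K_N$ with colours in $[r]$ and with no alternating rectangle. Since $6r^7$ is negligible next to the bound we are proving, we may assume that $N \geq 6r^7$. We write $S^{(2)}$ for the set of two-element subsets of $S$, and identify a graph with its set of edges.

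Let $\chi_a(xy)$ be the colour of the edge of row $a$ between columns $x$ and $y$. For rows $a,b$ and columns $x,y$, put
\[f_{ab}(x,y) = \begin{cases} r-1 & \text{if $x \neq y$ and $\chi_a(xy) = \chi_b(xy)$,}\\ -1 & \text{otherwise.}\end{cases}\]
The \emph{weight} of a graph $F \subseteq [N]^{(2)}$ is
\[W(F) = \E_{a,b} \prod_{xy \in F} f_{ab}(x,y),\]
where $a$ and $b$ are independent, uniformly random rows, which may coincide.

Two distinct rows $a,b$ partition the columns into classes $V_1, \dots, V_r$, where $x \in V_i$ if the vertical edge from $(x,a)$ to $(x,b)$ has colour $i$. As no rectangle is alternating,
\begin{equation}\label{classes}
f_{ab}(x,y) = -1 \quad\text{whenever $x$ and $y$ lie in the same class.}
\end{equation}
This includes the case $x = y$, by definition.

\begin{lemma}\label{cycles}
The average weight of a 4-cycle in $[N]^{(2)}$ is at least $r^{-3} - 6r^4/N$.
\end{lemma}

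\begin{proof}
Fix rows $a,b$, and write $f = f_{ab}$ and
\[P(x,y,z,w) = f(x,y)f(y,z)f(z,w)f(w,x).\]
It suffices to show that the average of $P$ over quadruples of distinct columns is at least $r^{-3} - 6r^4/N$. If $a = b$, this average is $(r-1)^4 \geq 1$. If $a \neq b$, we use the symmetry of $f$ and twice discard some squares:
\begin{equation}\label{squares}
\begin{split}
\sum_{x,y,z,w \in [N]} P(x,y,z,w) &= \sum_{x,z \in [N]} \Big(\sum_{y \in [N]} f(x,y)f(z,y)\Big)^2\\
&\geq \sum_{i=1}^r \sum_{x,z \in V_i} \Big(\sum_{y \in [N]} f(x,y)f(z,y)\Big)^2\\
&= \sum_{i=1}^r \sum_{y,w \in [N]} \Big(\sum_{x \in V_i} f(x,y)f(x,w)\Big)^2\\
&\geq \sum_{i=1}^r |V_i|^4 \geq \frac{N^4}{r^3}.
\end{split}
\end{equation}
In the last line we kept only the terms with $y,w \in V_i$, each of which equals $|V_i|^2$ by~\eqref{classes}, and then used convexity.

At most $6N^3$ quadruples have a repeated entry, and each contributes at most $r^4$. The others therefore contribute at least $(r^{-3} - 6r^4/N)N^4 \geq 0$ in total, and there are at most $N^4$ of them.
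\end{proof}

Next comes the exact form of Shelah's argument.

\begin{proposition}\label{identity}
All weights are non-negative, and for every set $S$ of $r+1$ columns,
\[\sum_{F \subseteq S^{(2)}} W(F) = \frac{r^{\binom{r+1}{2}}}{N}.\]
\end{proposition}

\begin{proof}
Let $\omega$ be a primitive $r$th root of unity. For $x \neq y$ we have
\[f_{ab}(x,y) = \sum_{t=1}^{r-1} \omega^{t\chi_a(xy)}\,\overline{\omega^{t\chi_b(xy)}}.\]
Multiplying over the edges of $F$ and using the independence of $a$ and $b$, we get
\[W(F) = \sum_{t \colon F \to [r-1]} \Big|\E_a \prod_{e \in F} \omega^{t(e)\chi_a(e)}\Big|^2 \geq 0.\]

For the second claim, expanding the product shows that
\[\sum_{F \subseteq S^{(2)}} W(F) = \E_{a,b} \prod_{xy \in S^{(2)}} \big(1 + f_{ab}(x,y)\big).\]
If $a \neq b$, then two columns of $S$ lie in the same class, and the product vanishes by~\eqref{classes}. If $a = b$, which happens with probability $1/N$, then every factor equals $r$.
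\end{proof}

The theorem follows by comparing these two statements.

\begin{proof}[Proof of Theorem~\ref{mainThm}]
In the identity of Proposition~\ref{identity}, keep only the $3\binom{r+1}{4}$ terms in which $F$ is a 4-cycle. This cannot increase the sum. Now average over all sets $S$ of $r+1$ columns. Every 4-cycle lies in the same number of these sets, so Lemma~\ref{cycles} gives
\[\frac{r^{\binom{r+1}{2}}}{N} \geq 3\binom{r+1}{4}\Big(\frac{1}{r^3} - \frac{6r^4}{N}\Big).\]
Rearranging,
\[N \leq \frac{r^3}{3\binom{r+1}{4}}\, r^{\binom{r+1}{2}} + 6r^7 = \frac{8+o(1)}{r}\, r^{\binom{r+1}{2}}.\]
Taking $N = G(r) - 1$ proves the theorem.
\end{proof}

\noindent\textbf{Remark.} Keeping different terms of the identity shows that
\[G(r) \leq 2^{-r/32}\, r^{\binom{r+1}{2}} \quad\text{for all sufficiently large $r$.}\]
Let $k = \lfloor r/32 \rfloor$, and let $kC_4$ be the union of $k$ vertex-disjoint 4-cycles. We may assume that $N \geq 8k^2r^{7k}$.

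For $a \neq b$, the $k$th power of~\eqref{squares} says that the sum of $\prod_{j=1}^k P(x_j,y_j,z_j,w_j)$ over all $4k$-tuples of columns is at least $r^{-3k}N^{4k}$. At most $8k^2N^{4k-1}$ tuples have a repeated entry, and each contributes at most $r^{4k}$. For $a = b$, the product is at least $1$ on every tuple of distinct columns. Thus, as in Lemma~\ref{cycles}, the average weight of a copy of $kC_4$ is at least $r^{-3k} - 8k^2r^{4k}/N$.

The number of copies of $kC_4$ in $K_{r+1}$ is
\[\frac{(r+1)r\cdots(r+2-4k)}{8^k\, k!} \geq \Big(\frac{(7r/8)^4}{8k}\Big)^k \geq (2.3\, r^3)^k,\]
because $8k \leq r/4$ and $4(7/8)^4 > 2.3$. Keeping these terms in Proposition~\ref{identity} and averaging over $S$, we obtain
\[N \leq 2.3^{-k}\, r^{\binom{r+1}{2}} + 8k^2r^{7k} = o\Big(2^{-r/32}\, r^{\binom{r+1}{2}}\Big),\]
which proves the claim.

\begin{thebibliography}{99}

\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

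\bibitem{Conlon} D. Conlon, \emph{A new upper bound for diagonal Ramsey numbers}, Ann. of Math. \textbf{170} (2009), 941--960.

\bibitem{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov, \emph{On the grid Ramsey problem and related questions}, Int. Math. Res. Not. IMRN (2015), 8052--8084.

\bibitem{Corsten} J. Corsten, \emph{A note on the grid Ramsey problem}, arXiv:1709.09658.

\bibitem{Delsarte} P. Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \emph{Ramsey Theory}, 2nd edition, Wiley, New York, 1990.

\bibitem{Gyarfas} A. Gy\'arf\'as, \emph{On a Ramsey type problem of Shelah}, in: Extremal Problems for Finite Sets (Visegr\'ad, 1991), Bolyai Soc. Math. Stud. \textbf{3} (1994), 283--287.

\bibitem{Milicevic} L. Mili\'cevi\'c, \emph{An improved upper bound for the grid Ramsey problem}, J. Graph Theory (2020); arXiv:1809.09458.

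\bibitem{Shelah} S. Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. \textbf{1} (1988), 683--697.

\bibitem{Thomason} A. Thomason, \emph{An upper bound for some Ramsey numbers}, J. Graph Theory \textbf{12} (1988), 509--517.

\end{thebibliography}

\end{document}
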